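\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ea}{\mathsf{e}}
\newcommand{\no}{\mathsf{n}}
\newcommand{\we}{\mathsf{w}}

\begin{document}

\title{Involution systems without finite Garside shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We construct a group generated by finitely many involutions, with bipartite Cayley graph, whose weak order is a meet-semilattice but whose reduced words do not form a regular language. This answers a question of Dos Santos, Hohlweg and Trufanov. The example has no finite Garside shadow. We also show that regularity is undecidable within this class of groups.
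\end{abstract}

\maketitle

\section{Introduction}

An \emph{involution system} $(W,S)$ is a group $W$ together with a finite generating set $S$ of elements of order $2$. We write $\ell(g)$ for the word length of $g\in W$. A word in $S$ is \emph{reduced} if no shorter word represents the same element, and $\Red(W,S)$ is the language of all reduced words. The \emph{weak order} is given by $g\preceq h$ if $\ell(g)+\ell(g^{-1}h)=\ell(h)$. The \emph{meet} of a subset of $W$ is its greatest lower bound, and its \emph{join} is its least upper bound, whenever these exist.

An involution system is \emph{even} if its Cayley graph is bipartite. It is an \emph{even meet involution system}, or \emph{EMIS}, if in addition every nonempty subset of $W$ has a meet. Coxeter systems have this property by a theorem of Bj\"orner \cite{Bj}. The class was introduced by Dos Santos, Hohlweg and Trufanov \cite{DHT}, who showed that it also contains cactus groups, and that each of its members has a finite presentation resembling that of a Coxeter group.

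\medskip

\noindent\textbf{Reduced words.} For Coxeter systems, $\Red(W,S)$ is regular by the work of Brink and Howlett \cite{BH}. This extends to the so-called quasi-Coxeter systems, which include every EMIS with $|S|=3$, see \cite[\S6]{DHT}. In \cite[\S7]{DHT} it is asked whether $\Red(W,S)$ is regular for every EMIS. The answer is negative.

\begin{thm}
\label{thm:main}
There is an EMIS $(W,S)$ for which $\Red(W,S)$ is not regular.
\end{thm}

In fact, we associate an EMIS to each $4$-way deterministic set of Wang tiles, in such a way that regularity fails exactly when the tiles can tile the plane. This has the following consequence.

\begin{thm}
\label{thm:undecidable}
No algorithm decides, given a finite presentation $W=\langle S\mid R\rangle$ for which $(W,S)$ is an EMIS, whether $\Red(W,S)$ is regular.
\end{thm}

Our groups are biautomatic (Remark~\ref{rem:cubical}), so we do not settle whether every EMIS is automatic.

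\medskip

\noindent\textbf{Garside shadows.} A \emph{suffix} of $h\in W$ is an element $g^{-1}h$ with $g\preceq h$. A \emph{Garside shadow} is a subset of $W$ containing $S$ that is closed under taking suffixes and existing joins. Each Coxeter system has a finite Garside shadow \cite{DDH,DH}. The Garside shadows of a general EMIS are another topic on the list of open problems in \cite[\S7]{DHT}.

The \emph{cone type} of $g$ is the set $T(g)$ of all $h\in W$ with $\ell(gh)=\ell(g)+\ell(h)$. The \emph{cone type parts} are the fibres of the map $g\mapsto T(g^{-1})$.

\begin{thm}
\label{thm:gates}
In an EMIS, every cone type part has a smallest element, and this element lies in every Garside shadow.
\end{thm}

For Coxeter systems Theorem~\ref{thm:gates} is due to Parkinson and Yau \cite{PaY}, with the second assertion resting on an argument of Hohlweg, Nadeau and Williams \cite{HNW}. Since the system from Theorem~\ref{thm:main} has infinitely many cone types, we obtain:

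\begin{cor}
\label{cor:shadow}
There is an EMIS with no finite Garside shadow.
\end{cor}

Section~\ref{sec:meets} gives a curvature criterion for the existence of meets. In Section~\ref{sec:tiles} we build the groups. Theorems~\ref{thm:main} and~\ref{thm:undecidable} are proved in Section~\ref{sec:words}, and Theorem~\ref{thm:gates} and Corollary~\ref{cor:shadow} in Section~\ref{sec:shadows}.

\section{Meets}
\label{sec:meets}

Below, a \emph{cell} is always a $2$-cell, and a \emph{geodesic} is a shortest edge-path. The treatment of walls is modelled on the small cancellation case, see \cite{Wise} and \cite{Gen}.

\begin{defin}
\label{def:obtuse}
An \emph{obtuse complex} is a simply connected combinatorial $2$-complex $X$, all of whose cells have an even number of sides, with an angle in $[\frac{\pi}{2},\pi)$ assigned to each corner, so that
\begin{itemize}
\item in each cell, opposite corners have equal angles, and the exterior angles add up to $2\pi$, and
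\item each cycle in each vertex link has angular length at least $2\pi$.
\end{itemize}
\end{defin}

Throughout this section $X$ is an obtuse complex. Its $1$-skeleton $X^1$ is bipartite. Let $X'$ be the subdivision of $X$ in which the centre of each cell is joined by \emph{spokes} to the midpoints of its sides. A corner of angle $\vartheta$ gives rise to a quadrilateral of $X'$. We assign to it the angles $\vartheta$ at that corner, $\frac\pi2$ at the two midpoints, and $\pi-\vartheta$ at the centre. The link of a centre is then a circle of length $2\pi$ in which opposite spokes are antipodal. The link of a midpoint is a complete bipartite graph with edges of length $\frac\pi2$. Thus all the cycles in the links of $X'$ have length at least $2\pi$.

\begin{lemma}
\label{lem:GB}
Let $\gamma$ be an embedded cycle in the $1$-skeleton of $X'$. For a vertex $x$ of $\gamma$, let $\angle_x>0$ be the distance in the link of $x$ between the two edges of $\gamma$. Then $\sum_x(\pi-\angle_x)\geq 2\pi$.
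\end{lemma}

\begin{proof}
Take a disc diagram for $\gamma$ of minimal area. It is homeomorphic to a disc, since $\gamma$ is embedded. It is reduced, so the total angle at each interior vertex is at least $2\pi$. The total angle at a boundary vertex $x$ is at least $\angle_x$, and each quadrilateral has angle sum $2\pi$. Now apply the combinatorial Gauss--Bonnet formula \cite{MW}.
\end{proof}

A \emph{track} is a path of spokes that has angle $\pi$ at each of its interior vertices. By Lemma~\ref{lem:GB}, no embedded cycle is a concatenation of one or two tracks. Hence tracks are embedded, and a track is determined by its endpoints.

Consider the equivalence relation on the edges of $X$ generated by being opposite in a cell. A \emph{wall} is the union of the midpoints of the edges in one class and of the spokes ending there. We call these edges \emph{dual} to the wall. By the previous paragraph, a wall is a tree, it is dual to at most one pair of opposite sides of each cell, and
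\begin{equation}
\label{eq:once}
\text{two distinct walls have at most one common point.}
\end{equation}
Such a point is the centre of a cell. Since $X$ is simply connected, each closed edge-path crosses each wall an even number of times. So a wall divides the vertices of $X$ into two \emph{half-spaces}.

Let $e,e'$ be dual to a wall $\W$, and consider the cells along the track between their midpoints. The sides of these cells that are not dual to $\W$ form two edge-paths of equal length from $e$ to $e'$, one in each half-space. We call them the \emph{rails} from $e$ to $e'$. By~\eqref{eq:once}, a rail crosses each wall at most once.

\begin{lemma}
\label{lem:geodesic}
An edge-path in $X$ is a geodesic if and only if it crosses no wall twice.
\end{lemma}

\begin{proof}
Each path crosses all the walls separating its endpoints, which gives the `if' direction. In particular, rails are geodesics. Suppose that a path crosses $\W$ at $e$, and the next time at $e'$. The part strictly between $e$ and $e'$ has the same endpoints as one of the rails, so it is at least as long. Replacing that part, together with $e$ and $e'$, by the other rail shortens the path.
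\end{proof}

\begin{lemma}
\label{lem:peak}
Let $e\neq e'$ be edges at a vertex $z$, dual to walls $\W,\W'$. Then $\W\neq\W'$. If both walls separate $z$ from a vertex $o$, then $e,e'$ span a corner at $z$ of a cell $P$, and every wall meeting $P$ separates $z$ from $o$.
\end{lemma}

\begin{proof}
If $\W=\W'$, then the halves of $e,e'$ at $z$ and a track form an embedded cycle with $\sum_x(\pi-\angle_x)=\frac\pi2+\frac\pi2+(\pi-\angle_z)<2\pi$, contradicting Lemma~\ref{lem:GB}.

Now assume that both walls separate $z$ from $o$. A geodesic from the other endpoint of $e$ to $o$ crosses $\W'$ and does not cross $\W$. Thus $\W'$ has dual edges in both half-spaces of $\W$, and so the two walls meet at a point $y$. The halves of $e,e'$ at $z$ and the tracks from their midpoints to $y$ form an embedded cycle. Lemma~\ref{lem:GB} gives $\angle_z\leq\pi-\angle_y<\pi$. All the edges in the link of $z$ have length at least $\frac\pi2$, so $e,e'$ span a corner of a cell $P$.

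Let $\bar z$ be the vertex of $P$ opposite to $z$, and let $\gamma$ be a geodesic from $\bar z$ to $o$. All the vertices of $\gamma$ are separated from $z$ by both $\W$ and $\W'$. Let $\U$ be a third wall meeting $P$. Each of the two sides of $P$ dual to $\U$ is separated from $z$ by exactly one of $\W,\W'$. By~\eqref{eq:once}, the same is true for every edge dual to $\U$. Hence $\gamma$ does not cross $\U$. Since $\U$ separates $z$ from $\bar z$, it separates $z$ from $o$.
\end{proof}

Two edges with the same endpoints are dual to the same wall, so by Lemma~\ref{lem:peak} the graph $X^1$ has no double edges. A \emph{flip} of an edge-path replaces a subpath that is one half of the boundary of a cell by the other half.

\begin{cor}
\label{cor:flips}
Any two geodesics with the same endpoints differ by a sequence of flips.
\end{cor}

\begin{proof}
Let the geodesics run from $o$ to $z$. By induction on the length, the assertion holds whenever the last edges agree. Otherwise, Lemma~\ref{lem:peak} gives a cell $P$ spanned by the last edges. A geodesic from $o$ to $\bar z$ followed by either half of the boundary of $P$ is a geodesic. These two paths differ by a flip, and they have the required last edges.
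\end{proof}

Fix a vertex $o$, and write $x\preceq y$ if $x$ lies on a geodesic from $o$ to $y$. By Lemma~\ref{lem:geodesic}, this means that each wall separating $o$ from $x$ separates $o$ from $y$. In the next proof we remove peaks from a path by the method of \cite[Thm~2.1]{OP} and \cite[Thm~1.1]{PrY}.

\begin{prop}
\label{prop:meet}
Every nonempty set of vertices of $X$ has a meet with respect to $\preceq$.
\end{prop}

\begin{proof}
Let $L$ be the set of its lower bounds, and let $U\neq\emptyset$ be the set of upper bounds of $L$. We need to find a smallest element in $U$. Choose $p_0\in U$ closest to $o$, and let $p\in U$. Since $U$ is an intersection of half-spaces, it contains an edge-path $(p_0,\ldots,p_n=p)$.

Suppose that this path has a \emph{peak}, that is, a vertex $p_i$ further from $o$ than both $p_{i-1}$ and $p_{i+1}$. If $p_{i-1}=p_{i+1}$, we delete the backtrack. Otherwise, consider the two walls dual to the edges of the path at $p_i$. They separate $p_i$ from $o$. They also separate $p_i$ from each $x\in L$, because $x\preceq p_{i-1},p_{i+1}$. By Lemma~\ref{lem:peak}, the two edges span a cell $P$, unique by~\eqref{eq:once}, and each wall meeting $P$ separates $p_i$ both from $o$ and from $x$. In particular, no such wall separates $o$ from $x$. Thus all the other vertices of $P$ lie in $U$ and are closer to $o$ than $p_i$. We reroute the path around the other side of $P$.

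Each step trades a vertex for finitely many vertices closer to $o$, so the process terminates. A path with no peaks first descends and then ascends. By the choice of $p_0$ it only ascends, and so $p_0\preceq p$.
\end{proof}

\section{Tiles}
\label{sec:tiles}

A \emph{tile} $t$ is a quadruple of colours $\so(t),\ea(t),\no(t),\we(t)$, placed on the south, east, north and west sides of a unit square. A \emph{tiling} of a subset of $\Z^2$ by a finite tile set $\tau$ places a tile of $\tau$ at each point, so that adjacent tiles agree on their common side. The set $\tau$ is \emph{$4$-way deterministic} if for each of the four pairs of adjacent sides, the colours of these two sides determine the tile.

\begin{thm}[\cite{Luk}]
\label{thm:Luk}
It is undecidable whether a given $4$-way deterministic tile set tiles $\Z^2$.
\end{thm}

We also need a $4$-way deterministic tile set that can draw a single diagonal. Such a set was constructed in \cite{Luk}, building on \cite{KP}; see \cite{LO} for more general patterns. We give a direct proof of the version that we use.

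\begin{lemma}
\label{lem:diagonal}
There is a $4$-way deterministic tile set $\sigma$, with some tiles marked, such that
\begin{itemize}
\item each one of the colours $\so(t),\ea(t),\no(t),\we(t)$ determines whether $t$ is marked, and
\item there is a tiling of $\Z^2$ in which the tile at $(i,j)$ is marked exactly when $i=j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu$ be the $2$-adic valuation. Write $i\lhd j$ if $i,j\neq0$ and $\nu(j)=\nu(i)+1$. Let $\psi(i,j)$ record the residues of $i$ and $j$ modulo $8$, and which of the statements $i=j$, $i\lhd j$, $j\lhd i$ hold.

For $\delta,\varepsilon\in\{0,1\}$, the value $\psi(2i+\delta,2j+\varepsilon)$ is determined by $\psi(i,j),\delta$ and $\varepsilon$. Indeed, $\lhd$ is invariant under doubling both arguments, and when one argument is odd it depends only on the residues modulo $4$. For $z\in\Z^2$, let $\Psi(z)$ be the function $y\mapsto\psi(z+y)$ on $\{-3,\ldots,3\}^2$. It follows that
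\begin{equation}
\label{eq:zoom}
\Psi(z)\ \text{determines}\ \Psi(2z+y)\ \text{for each}\ y\in\{-3,\ldots,3\}^2.
\end{equation}
For an integer $i\neq0$ and for $x\in\Z+\frac12$, let $m=\nu(i)$, let $J$ be the multiple of $2^{m+2}$ nearest to $x$, and set
\[
A(i,x)=\Psi(i/2^m,J/2^m),\qquad B(x,i)=\Psi(J/2^m,i/2^m).
\]
Let $A(0,x)$ and $B(x,0)$ be a fixed extra symbol. The functions $A,B$ take finitely many values.

We claim that $\psi(i,j)$, one of $A(i,j\pm\frac12)$, and one of $B(i\pm\frac12,j)$ determine the remaining two values. The two values of $A$ are equal unless $i\lhd j$, and the two values of $B$ are equal unless $j\lhd i$. So, by symmetry, we can assume $i\lhd j$. Let $m=\nu(i)$ and let $I$ be the multiple of $2^{m+3}$ nearest to $i$. Both values of $B$ equal $\Psi(z)$ for $z=(I,j)/2^{m+1}$, while
\[
A(i,j\pm\tfrac12)=\Psi\bigl(2z+(r,\pm2)\bigr),\qquad\text{where } r=(i-I)/2^m\in\{\pm1,\pm3\}.
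\]
The number $r$ is congruent to $i/2^m$ modulo $8$, so it is recorded in either value of $A$. The claim follows from~\eqref{eq:zoom}.

We now place at $(k,l)\in\Z^2$ the tile whose south and west colours are
\begin{gather*}
\bigl(A(2k,2l-\tfrac12),\,A(2k+1,2l-\tfrac12),\,l\bmod2\bigr),\\
\bigl(B(2k-\tfrac12,2l),\,B(2k-\tfrac12,2l+1),\,k\bmod2\bigr),
\end{gather*}
and whose north and east colours match its neighbours. Let $\sigma$ be the set of the tiles that appear, and mark the ones that appear on the diagonal.

We have $A(2k+1,2l-\frac12)=\Psi(2k+1,J)$, where $J=2l$ for even $l$ and $J=2l-2$ for odd $l$. So the south colour at $(k,l)$ determines $\psi$ on $\{2k,2k+1\}\times\{2l-2,\ldots,2l+1\}$, and symmetrically for the west colour. Consequently, each side of the tile at $(k,l)$ determines $\psi$ on the block $\{2k,2k+1\}\times\{2l,2l+1\}$. In particular, it determines whether $k=l$. Given two adjacent sides, we recover the other two by applying the claim at the four points of the block in turn.
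\end{proof}

Let $\tau$ be a nonempty $4$-way deterministic tile set. The product $\sigma\times\tau$, coloured by pairs, is again $4$-way deterministic, and it inherits the marking from $\sigma$. Let $\theta$ be the set of the triples $(t,t',(i,j))$, with $t,t'\in\sigma\times\tau$ and $(i,j)\in(\Z/3\Z)^2$, such that either $t$ is unmarked, or $t$ is marked, $t'=t$ and $i=j$. In the latter case we call the triple \emph{marked}. We view a triple as a tile with the colours
\begin{align*}
\so&=\bigl(\so(t),\we(t'),(i,j-\tfrac12)\bigr), & \ea&=\bigl(\ea(t),\no(t'),(i+\tfrac12,j)\bigr),\\
\no&=\bigl(\no(t),\ea(t'),(i,j+\tfrac12)\bigr), & \we&=\bigl(\we(t),\so(t'),(i-\tfrac12,j)\bigr).
\end{align*}
The last entry of a tile or of a colour, taken modulo $3$, is its \emph{position}. South and north colours have \emph{type $a$}, and east and west colours have \emph{type $b$}. The position of a colour determines its type. The set $\theta$ has the following properties.

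\begin{enumerate}
\item[(T1)] \emph{An unordered pair of colours appears at no more than one corner of one tile.} Indeed, the two positions determine $(i,j)$ and the corner, and then $4$-way determinism gives $t$ and $t'$.

\item[(T2)] \emph{No tile has the same south colour as a different marked tile, and likewise for the other three sides. Each colour appears at most once on the marked tiles.} Indeed, $\so(t)$ determines whether $t$ is marked, and if $t'=t$, then $\so(t),\we(t')$ determine $t$. The other sides are analogous. Finally, different sides of marked tiles never have the same position.

\item[(T3)] \emph{If $\tau$ tiles $\Z^2$, then $\theta$ tiles $\Z^2$ with the marked tiles exactly on the diagonal.} Indeed, Lemma~\ref{lem:diagonal} gives such a tiling $f$ by $\sigma\times\tau$, and we place $(f(i,j),f(j,i),(i,j))$ at $(i,j)$.
\end{enumerate}

\begin{defin}
Let $S_\tau$ consist of the colours of $\theta$ and of one more letter $c$, of \emph{type $c$}. The group $W_\tau$ is generated by $S_\tau$, with the relations $s^2=1$ for $s\in S_\tau$, and
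\[
\so\,\ea=\we\,\no\ \text{ for each unmarked tile of $\theta$},\qquad c\,\so\,\ea\,c=\we\,\no\ \text{ for each marked one.}
\]
\end{defin}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.4]
\draw (-3,-0.25) rectangle (-2,0.75);
\node at (-2.5,-0.43) {$\so$};
\node at (-1.82,0.25) {$\ea$};
\node at (-2.5,0.93) {$\no$};
\node at (-3.2,0.25) {$\we$};
\draw (0,0) -- (0.5,-0.5) -- (1.5,-0.5) -- (1.5,0.5) -- (1,1) -- (0,1) -- cycle;
\node at (1,-0.68) {$\so$};
\node at (1.68,0) {$\ea$};
\node at (0.5,1.18) {$\no$};
\node at (-0.2,0.5) {$\we$};
\node at (0.12,-0.38) {$c$};
\node at (1.38,0.88) {$c$};
\end{tikzpicture}
\caption{The cells of an unmarked and of a marked tile}
\label{fig:cells}
\end{figure}

All the relations have even length, so each generator has order exactly $2$. From now on, let $X$ be the complex with vertex set $W_\tau$, with one edge labelled $s$ for each $s\in S_\tau$ and each coset $g\langle s\rangle$, and with one square or hexagon for each $g\in W_\tau$ and each tile of $\theta$. It is the Cayley complex with the bigons $s^2$ collapsed to edges, so it is simply connected. We assign the angle $\frac{3\pi}4$ to the corners involving $c$, and $\frac\pi2$ to all the others, as in Figure~\ref{fig:cells}.

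\begin{prop}
\label{prop:EMIS}
The complex $X$ is obtuse, and $(W_\tau,S_\tau)$ is an EMIS with Cayley graph $X^1$.
\end{prop}

\begin{proof}
The link of a vertex has vertex set $S_\tau$, and one edge for each corner of each square or hexagonal relation. It has no loops, and by (T1) and (T2) it has no double edges. Each edge not containing $c$ joins a letter of type $a$ to one of type $b$. So each triangle contains $c$, and has length $\frac{3\pi}4+\frac{3\pi}4+\frac\pi2=2\pi$. Longer cycles have length at least $4\cdot\frac\pi2$. Thus $X$ is obtuse. Since $X^1$ has no double edges, distinct letters represent distinct elements. Meets exist by Proposition~\ref{prop:meet} with $o=\id$.
\end{proof}

\begin{rem}
\label{rem:cubical}
The edges labelled $c$ are pairwise disjoint, and contracting them turns $X$ into a simply connected square complex. Each of its links consists of two copies of the link of $X$ with $c$ removed, joined by a partial matching between letters of types $a$ and $b$. These links are simple and bipartite. Hence $W_\tau$ acts properly and cocompactly on a $\mathrm{CAT}(0)$ square complex, and so it is biautomatic \cite{NR}.
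\end{rem}

\section{Reduced words}
\label{sec:words}

Opposite sides of a cell of $X$ have the same type, so each wall has a type $a$, $b$ or $c$. Distinct walls of the same type are disjoint. We call a word \emph{critical} if it is not reduced, but all its proper subwords are.

\begin{lemma}
\label{lem:critical}
Let $sus'$ be a critical word, with $s,s'\in S_\tau$, viewed as an edge-path in $X$. Then its first and last edges are dual to the same wall, and $u$ has the same endpoints as a rail $\alpha$ between them. The letters $s,s'$ have the same type, and this type does not appear in $u$. If $u$ is empty, then $s=s'$. If $s=c$, then $u$ has equally many letters of types $a$ and $b$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:geodesic}. The geodesics $u$ and $\alpha$ cross the same walls, and these meet the wall dual to $s$, so they have other types. If $u$ is empty, then the two edges coincide by Lemma~\ref{lem:peak}. If $s=c$, then all the cells along $\alpha$ are hexagons, and each contributes one edge of type $a$ and one of type $b$.
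\end{proof}

\begin{prop}
\label{prop:tiles}
If $\tau$ tiles $\Z^2$, then $(W_\tau,S_\tau)$ has infinitely many cone types, and $\Red(W_\tau,S_\tau)$ is not regular.
\end{prop}

\begin{proof}
Take the tiling from (T3), and let $\so_{ij},\ea_{ij},\no_{ij},\we_{ij}$ be the colours at $(i,j)$. For $n\geq1$, consider the words
\[
u_n=\so_{11}\so_{21}\cdots\so_{n1},\qquad v_n=\ea_{n1}\ea_{n2}\cdots\ea_{nn}.
\]
The relations of the unmarked tiles at $(i,j)$ with $1\leq j<i\leq n$ transform $u_nv_n$ into the staircase $\so_{11}\ea_{11}\cdots\so_{nn}\ea_{nn}$. Hence in $W_\tau$ we have
\[
cu_nv_nc=\prod_{i=1}^n c\,\so_{ii}\ea_{ii}\,c=\prod_{i=1}^n\we_{ii}\no_{ii},
\]
and so $cu_nv_nc$ is not reduced.

Now consider $cu_nv_mc$ with $n\neq m$. Consecutive letters of $u_n$, or of $v_m$, have distinct positions. By Lemma~\ref{lem:critical}, the only candidate for a critical subword is thus the entire word, and it is excluded by $n\neq m$. So $cu_nv_mc$ is reduced.

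We have shown that $v_mc\in T(cu_n)$ exactly when $n\neq m$. Thus the cone types $T(cu_n)$ are pairwise distinct, and a deterministic automaton recognising the reduced words would be in pairwise distinct states after reading the words $cu_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Propositions~\ref{prop:EMIS} and~\ref{prop:tiles} to the set $\tau$ consisting of a single monochromatic tile.
\end{proof}

For the converse we verify the falsification by fellow traveller property of \cite{NS}.

\begin{prop}
\label{prop:notiles}
If $\tau$ does not tile $\Z^2$, then $\Red(W_\tau,S_\tau)$ is regular.
\end{prop}

\begin{proof}
By compactness, there is $K\geq 2$ such that $\tau$, and hence $\theta$, does not tile the triangle $\{(p,q)\ |\ 1\leq q<p\leq K\}$. Let $sus'$ and $\alpha$ be as in Lemma~\ref{lem:critical}. We claim that the vertices of $u$ and $\alpha$ at equal distance from their common start are at most $K$ apart.

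By Corollary~\ref{cor:flips}, $u$ is obtained from $\alpha$ by flips. Each half of the boundary of a cell contains edges of both types $a$ and $b$. So if $s$ has one of these types, then $\alpha$ admits no flip, and $u=\alpha$.

Suppose then that $s=c$. Let $H_1,\ldots,H_N$ be the hexagons along $\alpha$, and let $\A_p,\B_p$ be the walls of types $a,b$ through $H_p$. Since $\alpha$ has no edges of type $c$, all our flips are across squares. Each of them exchanges the order in which some $\A_p$ and $\B_q$ are crossed, and by~\eqref{eq:once} we have $p\neq q$. Thus all the geodesics involved cross the $\A_p$ in increasing order, and likewise the $\B_q$. A vertex on such a geodesic is determined by the numbers $(p,q)$ of the walls of types $a$ and $b$ crossed so far. Along $\alpha$ we have $|p-q|\leq 1$. So for the claim it suffices to show that $|p-q|<K$ along $u$.

Otherwise, after possibly reversing both paths, there is $r$ such that $u$ crosses $\A_{r+K}$ before $\B_{r+1}$. We shift the indices so that $r=0$. For $1\leq p\leq K$, the order of $\A_p$ and $\B_p$ is never exchanged, so $\alpha$ runs along $H_p$ by an edge $a_p$ of type $a$ followed by an edge $b_p$ of type $b$. For $1\leq q<p\leq K$, the order of $\A_p$ and $\B_q$ is exchanged across a square $Q_{p,q}$, whose vertices are $\{p-1,p\}\times\{q-1,q\}$. These squares fit together as in the grid, and $b_p,a_{p+1}$ are adjacent sides of $Q_{p+1,p}$. We will check that their tiles are consistently oriented, which contradicts the choice of $K$.

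The edges $a_p,b_p$ are either the south and east sides of $H_p$, or its north and west sides. Assume the former for $p=1$; the other case is the same after a half-turn. Let $(i,i)$ be the position of $H_1$. By (T2), $b_1$ is not the east side of $Q_{2,1}$. So it is the west side, and $Q_{2,1}$ has position $(i+1,i)$. The position of $a_2$ is therefore $(i+1,i\pm\frac12)$. As $a_2$ is a side of a marked tile, its position is also of the form $(i+1,i+1\pm\frac12)$. Modulo $3$ this leaves only $(i+1,i+\frac12)$. Thus $a_2$ is the north side of $Q_{2,1}$ and the south side of $H_2$, which has position $(i+1,i+1)$. Continuing in this way, each $Q_{p+1,p}$ has west side $b_p$, north side $a_{p+1}$, and position $(i+p,i+p-1)$.

For $p-q\geq 2$, by induction on $p-q$, the square $Q_{p,q}$ contains the east side of $Q_{p-1,q}$ and the south side of $Q_{p,q+1}$. The positions of these two edges show that $Q_{p,q}$ has position $(i+p-1,i+q-1)$, and that they are its west and north sides. So the tiles of the $Q_{p,q}$ tile the triangle. This contradiction proves the claim.

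The second rail reads a word $u'$ that has the same length as $u$ and represents $sus'$. Corresponding vertices of the two rails are at most $3$ apart. Let $\mathcal L$ be the language of all the words $sus'$ for which there is a word $u'$ of the same length as $u$, representing $sus'$, such that $\ell(v'^{-1}sv)\leq K+3$ for all prefixes $v,v'$ of $u,u'$ of equal length. A nondeterministic finite automaton can guess $u'$ while storing $v'^{-1}sv$, so $\mathcal L$ is regular. It contains no reduced words, and by the claim it contains all the critical ones. Hence $\Red(W_\tau,S_\tau)$ is the complement of the regular language $S_\tau^*\mathcal LS_\tau^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Since $\sigma$ is a fixed finite set, the presentation of $W_\tau$ can be computed from $\tau$. It defines an EMIS by Proposition~\ref{prop:EMIS}. By Propositions~\ref{prop:tiles} and~\ref{prop:notiles}, the language $\Red(W_\tau,S_\tau)$ is regular if and only if $\tau$ does not tile $\Z^2$. This is undecidable by Theorem~\ref{thm:Luk}.
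\end{proof}

\section{Garside shadows}
\label{sec:shadows}

In this section $(W,S)$ is an arbitrary EMIS. Since it is even, for $s\in S$ and $x\in W$ we have either $\ell(sx)=\ell(x)+1$ or $s\preceq x$.

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
Suppose that $T(x^{-1})=T(x'^{-1})=T$, and let $m$ be the meet of $x$ and $x'$. We will show that $T(m^{-1})=T$. Then cone type parts are closed under meets, and so a shortest element of a part is its smallest element.

Since $m\preceq x$, we have $T\subseteq T(m^{-1})$. If the inclusion is strict, let $y$ be a shortest element of $T(m^{-1})\setminus T$. Write $y^{-1}=sg$ with $s\in S$ and $\ell(g)<\ell(y)$. Then $g^{-1}\in T$, which means that $g\preceq gx,gx'$. Since $y\notin T$, we also have $s\preceq gx,gx'$. The meet of $gx$ and $gx'$ lies above $g$, so it has the form $gm'$ with $m'\preceq x,x'$. Hence $s\preceq gm'\preceq gm$, contradicting $y\in T(m^{-1})$.

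For the second assertion we argue as in \cite{HNW}. Let $B$ be a Garside shadow, and let $\beta(x)\in B$ be the join of the elements of $B$ below $x$. For $s\in S$, we have $s\preceq x$ if and only if $s\preceq\beta(x)$. If $s\not\preceq x$, then $\beta(sx)=sb$ for a suffix $b\in B$ satisfying $b\preceq x$. Thus $\beta(sx)\preceq s\beta(x)\preceq sx$, and so $\beta(sx)=\beta(s\beta(x))$. By induction on $k$, the element $\beta(x)$ therefore determines whether $\ell(s_k\cdots s_1x)=k+\ell(x)$, for any $s_1,\ldots,s_k\in S$. Since $\beta(\beta(x))=\beta(x)$, the elements $\beta(x)\preceq x$ lie in the same cone type part. If $x$ is the smallest element of that part, then $x=\beta(x)\in B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shadow}]
By Proposition~\ref{prop:tiles}, the EMIS from Theorem~\ref{thm:main} has infinitely many cone type parts. By Theorem~\ref{thm:gates}, each Garside shadow meets all of them.
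\end{proof}

\begin{thebibliography}{HNW16}

\bibitem[Bj\"o84]{Bj} A.~Bj\"orner, \emph{Orderings of Coxeter groups}, Combinatorics and algebra, Contemp. Math., vol.~34, Amer. Math. Soc., 1984, 175--195.

\bibitem[BH93]{BH} B.~Brink and R.~B.~Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. \textbf{296} (1993), 179--190.

\bibitem[DDH15]{DDH} P.~Dehornoy, M.~Dyer and C.~Hohlweg, \emph{Garside families in Artin--Tits monoids and low elements in Coxeter groups}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 403--408.

\bibitem[DHT26]{DHT} F.~Dos Santos, C.~Hohlweg and A.~Trufanov, \emph{Weak order on groups generated by involutions} (2026), arXiv:2604.18822.

\bibitem[DH16]{DH} M.~Dyer and C.~Hohlweg, \emph{Small roots, low elements, and the weak order in Coxeter groups}, Adv. Math. \textbf{301} (2016), 739--784.

\bibitem[Gen22]{Gen} A.~Genevois, \emph{Rotation groups, mediangle graphs, and periagroups: a unified point of view on Coxeter groups and graph products of groups} (2022), arXiv:2212.06421.

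\bibitem[HNW16]{HNW} C.~Hohlweg, P.~Nadeau and N.~Williams, \emph{Automata, reduced words and Garside shadows in Coxeter groups}, J. Algebra \textbf{457} (2016), 431--456.

\bibitem[KP99]{KP} J.~Kari and P.~Papasoglu, \emph{Deterministic aperiodic tile sets}, Geom. Funct. Anal. \textbf{9} (1999), 353--369.

\bibitem[LO12]{LO} B.~Le Gloannec and N.~Ollinger, \emph{Substitutions and strongly deterministic tilesets}, How the world computes, Lecture Notes in Comput. Sci., vol.~7318, Springer, 2012, 462--471.

\bibitem[Luk09]{Luk} V.~Lukkarila, \emph{The 4-way deterministic tiling problem is undecidable}, Theoret. Comput. Sci. \textbf{410} (2009), 1516--1533.

\bibitem[MW02]{MW} J.~P.~McCammond and D.~T.~Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. (3) \textbf{84} (2002), 599--644.

\bibitem[NS95]{NS} W.~D.~Neumann and M.~Shapiro, \emph{Automatic structures, rational growth, and geometrically finite hyperbolic groups}, Invent. Math. \textbf{120} (1995), 259--287.

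\bibitem[NR98]{NR} G.~A.~Niblo and L.~D.~Reeves, \emph{The geometry of cube complexes and the complexity of their fundamental groups}, Topology \textbf{37} (1998), 621--633.

\bibitem[OP22]{OP} D.~Osajda and P.~Przytycki, \emph{Coxeter groups are biautomatic} (2022), arXiv:2206.07804.

\bibitem[PaY22]{PaY} J.~Parkinson and Y.~Yau, \emph{Cone types, automata, and regular partitions in Coxeter groups}, Adv. Math. \textbf{398} (2022), 108146.

\bibitem[PrY23]{PrY} P.~Przytycki and Y.~Yau, \emph{A pair of Garside shadows} (2023), arXiv:2310.06267.

\bibitem[Wis04]{Wise} D.~T.~Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. \textbf{14} (2004), 150--214.

\end{thebibliography}

\end{document}
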